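\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[Thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\FF}{{\mathcal F}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Comparing Beurling--Nyman distances]{A short proof of the comparison of Beurling--Nyman distances for Dirichlet series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Delaunay, Fricain, Mosaki and Robert proved that the admissibility conditions in the Beurling--Nyman problem for a Dirichlet series increase distances by at most an explicit factor. We give a short elementary proof. A classical isometry reduces the removal of all the conditions to the removal of a single one, for which the Cauchy--Schwarz inequality suffices. The factor is obtained in closed form, and its size as the abscissa $r$ tends to $1$ improves from $1+O(\sqrt{1-r})$ to $1+O(1-r)$. The same isometry shows that the two families of zero-free discs which these authors define by distances coincide.
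\end{abstract}

\maketitle

\section{Introduction}

Write $\{t\}$ for the fractional part of $t$. By the theorem of B.~Nyman and A.~Beurling (see \cite{Nyman}, \cite{Beurling}), the Riemann hypothesis holds exactly when the indicator function $\chi_{(0,1)}$ is a limit in $L^2(0,+\infty)$ of finite sums
\[
\sum_i c_i\left\{\frac{\alpha_i}{t}\right\},\qquad 0<\alpha_i\le 1,\qquad \sum_i c_i\alpha_i=0.
\]
The linear condition cancels the pole of $\zeta$, and the criterion remains true without it \cite{BBLS}. N.~Nikolski \cite{Nikolski} derived zero-free discs from such approximations, and A.~de~Roton \cite{dR06}, \cite{dR07} carried the criterion over to the Selberg class. C.~Delaunay, E.~Fricain, E.~Mosaki and O.~Robert \cite{DFMR1} treated a much larger class of Dirichlet series. There, a pole of order $m$ imposes $m$ linear conditions. To a half-plane $\Re(s)>r$ one thus attaches two spaces: $K_r^\sharp$, defined with the conditions, and $K_r$, defined without them.

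The main theorem of their second article \cite[Theorem 4.1]{DFMR2} is the inequality
\[
\dist(w,K_r^\sharp)\le\big(1+\theta(\psi,r)\sqrt{1-r}\big)\dist(w,K_r)
\]
for $w$ supported in $(0,1)$, with $\theta$ explicit and nonincreasing in $r$. Its proof corrects the $m$ conditions simultaneously. This calls for the least eigenvalue of a Pascal matrix and for bounds on the inverses of a triangular matrix and of a Vandermonde matrix. D.~Dimitrov and W.~Oliveira \cite{DO} later gave a simpler proof of the criterion itself for a narrower class of series, but we know of no other proof of the inequality.

In this article we prove it with no matrix and no estimate for polynomials. Releasing the conditions one by one gives a chain of spaces $K_r^\sharp=E_0\subset\dots\subset E_m=K_r$, and a single isometry $B$ maps each $E_{j+1}$ onto $E_j$. Hence only $E_0$ and $E_1$ have to be compared. Sections \ref{sec:lemmas} and \ref{sec:main} contain this proof, which relies on none of the works just quoted. The last two sections give complements.

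The isometry is not new. Up to a change of variable it is the identity minus Hardy's averaging operator; see \cite{BHS}, and \cite{KMP} for its link with a first order differential equation. The closest precedent for our use of it is due to J.-F.~Burnol \cite[Section 2]{Burnol}. For $\zeta$ and $r=1/2$, he applies it to an unconstrained space and finds, by the Beurling--Lax theorem, that the image is Nyman's space. Its Mellin multiplier is also the Blaschke factor used in \cite[Sections 5 and 6]{DFMR2} to construct zero-free discs. The comparison of $E_0$ with $E_1$ is essentially the case $m=1$ of the argument of \cite{DFMR2}. What we add is the reduction of the general inequality to that case.

\section{Notation}\label{sec:notation}

We work in the setting of \cite{DFMR2}. Let $\Pi_r=\{s\in\CC:\Re(s)>r\}$ and $\sigma_0<1$. The series $L(s)=\sum_{n\ge1}a_nn^{-s}$ has coefficients $O_\varepsilon(n^\varepsilon)$ and extends meromorphically to $\Pi_{\sigma_0}$. Its only pole there is at $s=1$, of order $m$, and $(s-1)^mL(s)$ is of finite order. The weight $\varphi$ vanishes outside $[0,1]$, is locally bounded in $(0,1)$, and is $O(x^{-\sigma_0})$ at $0$ and $O((1-x)^{-\sigma_1})$ at $1$, where $\sigma_1<1/2$. With $\widehat\varphi(s)=\int_0^{+\infty}\varphi(t)t^{s-1}\,dt$, put
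\[
\psi(u)=\res\big(L(s)\widehat\varphi(s)u^s,\,s=1\big)-\sum_{n<u}a_n\varphi(n/u)\qquad(u>0).
\]
For $m=0$ there are no conditions to remove, so let $m\ge1$. As in \cite{DFMR2}, the pole of $L\widehat\varphi$ is taken to have exact order $m$, so that
\begin{equation}\label{eq:small}
\psi(u)=u\sum_{k=0}^{m-1}p_k(\log u)^k\quad(0<u<1),\qquad p_{m-1}\ne0,
\end{equation}
and we are given $r_0\in(\sigma_0,1)$ such that
\begin{equation}\label{eq:large}
\|\psi\|_{r_0}<\infty,\qquad\text{where}\quad\|g\|_r^2=\int_1^{+\infty}|g(u)|^2\frac{du}{u^{1+2r}}.
\end{equation}
Our proof uses no property of $\psi$ other than \eqref{eq:small} and \eqref{eq:large}.

For $r_0\le r<1$, the space $K_r$ is the closure in $L^2((0,+\infty),dt/t^{1-2\sigma_0})$ of the set of finite sums
\begin{equation}\label{eq:f}
f(t)=t^{r-\sigma_0}\sum_i c_i\,\psi(\alpha_i/t)\qquad(c_i\in\CC,\ 0<\alpha_i\le1).
\end{equation}
The space $K_r^\sharp$ is the closure of the set of \emph{admissible} sums, those for which
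\begin{equation}\label{eq:adm}
\sum_i c_i\alpha_i(\log\alpha_i)^k=0\qquad(0\le k<m).
\end{equation}
We write $L^2_*$ for the subspace of all functions that vanish almost everywhere on $(1,+\infty)$.

It is convenient to turn dilations into translations. Fix $r$, put $\kappa=2(1-r)$, and identify $f(t)$ with $F(x)=e^{(1+\sigma_0-r)x}f(e^x)$. This is a unitary identification of $L^2((0,+\infty),dt/t^{1-2\sigma_0})$ with
\[
\HH=L^2(\RR,e^{-\kappa x}dx),
\]
and we keep the names $K_r$, $K_r^\sharp$, $L^2_*$ for the corresponding subspaces of $\HH$. The \emph{tail} of $F\in\HH$ is its restriction $\rho F\in L^2((0,+\infty),e^{-\kappa x}dx)$; thus $L^2_*=\ker\rho$. The translations $\tau_hF(x)=F(x+h)$ are strongly continuous in $h$ and satisfy $\|\tau_hF\|=e^{\kappa h/2}\|F\|$.

By \eqref{eq:small} and \eqref{eq:large}, the function $\Psi(x)=e^x\psi(e^{-x})$ lies in $\HH$, and its tail is the polynomial $p(x)=\sum_kp_k(-x)^k$, of degree $m-1$. The sum \eqref{eq:f} becomes
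\begin{equation}\label{eq:F}
F=\sum_i b_i\,\tau_{h_i}\Psi,\qquad b_i=c_i\alpha_i,\quad h_i=-\log\alpha_i\ge0.
\end{equation}
Let $\FF$ be the vector space of these sums, so that $K_r=\overline{\FF}$.

\section{Auxiliary lemmas}\label{sec:lemmas}

\subsection{A chain of subspaces}
For $0\le j\le m$, put
\[
E_j=\{F\in K_r:\ \rho F\text{ is a polynomial of degree}<j\},
\]
where degree $<0$ means $\rho F=0$. Each $E_j$ is closed, and is invariant under $\tau_h$ for $h\ge0$.

\begin{Lem}\label{lem:chain}
The space $\FF\cap E_j$ is dense in $E_j$. Moreover $E_m=K_r$ and $E_0=K_r^\sharp$.
\end{Lem}

\begin{proof}
By Taylor's formula, the tail of \eqref{eq:F} is
\begin{equation}\label{eq:tail}
\rho F=\sum_{k=0}^{m-1}\Big(\sum_ib_ih_i^k\Big)\frac{p^{(k)}}{k!}.
\end{equation}
So $\rho\FF$ consists of polynomials of degree $<m$. Being finite-dimensional it is closed, whence $\rho K_r=\rho\FF$ and $E_m=K_r$.

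Choose a linear right inverse $\ell\colon\rho\FF\to\FF$ of $\rho$; it is continuous. If $F\in E_j$ is the limit of $F_n\in\FF$, then the functions $F_n+\ell\rho(F-F_n)$ lie in $\FF$, have the same tail as $F$, and tend to $F$. This proves the density.

Since the $p^{(k)}$ have distinct degrees, \eqref{eq:tail} vanishes exactly when \eqref{eq:adm} holds. Thus $\FF\cap E_0$ is the set of admissible sums, and $E_0=K_r^\sharp$.
\end{proof}

\subsection{An isometry}
For $F\in\HH$, the equation $U'-\kappa U=F$ has exactly one locally absolutely continuous solution in $\HH$, namely
\begin{equation}\label{eq:U}
U=-\int_0^{+\infty}e^{-\kappa h}\,\tau_hF\,dh.
\end{equation}
Indeed, the integral converges in $\HH$ because $\|\tau_h\|=e^{\kappa h/2}$. It equals $-e^{\kappa x}\int_x^{+\infty}e^{-\kappa y}F(y)\,dy$, which solves the equation. The solution is unique because $e^{\kappa x}\notin\HH$. We define a linear operator on $\HH$ by
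\[
BF=U'=F+\kappa U.
\]

\begin{Lem}\label{lem:B}
The operator $B$ is an isometry, $BL^2_*\subset L^2_*$, and $BE_{j+1}=E_j$ for $0\le j<m$.
\end{Lem}

\begin{proof}
We have
\[
\big(|U'|^2-|U'-\kappa U|^2\big)e^{-\kappa x}=\kappa\big(|U|^2e^{-\kappa x}\big)'.
\]
The function $|U|^2e^{-\kappa x}$ and its derivative are integrable, so it tends to $0$ at $\pm\infty$. Integrating over $\RR$ gives $\|BF\|=\|F\|$.

If $F\in L^2_*$, then $U\in L^2_*$ by \eqref{eq:U}, and so $BF\in L^2_*$. Likewise, if $F\in E_{j+1}$, then $U\in E_{j+1}$. In that case $BF=F+\kappa U$ lies in $K_r$, and its tail $\rho U'$ has degree $<j$. Hence $BE_{j+1}\subset E_j$.

As $BE_{j+1}$ is closed, by Lemma \ref{lem:chain} it remains to show that it contains every $F=\sum_ib_i\tau_{h_i}\Psi$ in $\FF\cap E_j$. The tail of such an $F$ has degree $<m-1$, so $\sum_ib_i=0$ by \eqref{eq:tail}. Therefore
\[
V=\sum_ib_i\int_0^{h_i}\tau_h\Psi\,dh\in K_r
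\qquad\text{satisfies}\qquad
V'=\sum_ib_i(\tau_{h_i}\Psi-\Psi)=F.
\]
It follows that $V\in E_{j+1}$. Then $F-\kappa V\in E_{j+1}$, and $B(F-\kappa V)=B(V'-\kappa V)=V'=F$.
\end{proof}

\section{Comparison of the distances and the Beurling--Nyman criterion}\label{sec:main}

Our constant is expressed by means of the function
\[
\psi_*(u)=\frac{1}{(m-1)!\,p_{m-1}}\sum_{k=0}^{m-1}\binom{m-1}{k}(-e)^k\,\psi(e^{-k}u).
\]
It does not depend on $r$, and it is just $\psi/p_0$ when the pole is simple.

\begin{Thm}\label{thm:main}
For all $r\in[r_0,1)$ and $w\in L^2_*$,
\begin{equation}\label{eq:main}
\dist(w,K_r^\sharp)\le\big(1+2(1-r)\|\psi_*\|_r^2\big)^{m/2}\dist(w,K_r).
\end{equation}
In particular,
\begin{equation}\label{eq:dfmr}
\dist(w,K_r^\sharp)\le\big(1+\theta(\psi,r)\sqrt{1-r}\big)\dist(w,K_r),
\end{equation}
where $\theta(\psi,r)$, given by \eqref{eq:theta} below, is positive and nonincreasing on $[r_0,1)$, and $\theta(\psi,r)\sqrt{1-r}\to0$ as $r\to1$.
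\end{Thm}

\begin{proof}
The element
\[
G=\frac{(I-\tau_1)^{m-1}\Psi}{(m-1)!\,p_{m-1}}
\]
of $\FF$ has tail $1$, because $(I-\tau_1)^{m-1}p=(m-1)!\,p_{m-1}$. Since $G(x)=e^x\psi_*(e^{-x})$, the norm of $\chi_{(-\infty,0)}G$ is $\|\psi_*\|_r$, which is therefore finite. Put $C=(1+\kappa\|\psi_*\|_r^2)^{1/2}$.

Let $w\in L^2_*$ and $F\in E_1$. The tail of $F$ is a constant $c$, so $F-cG\in E_0$. If $X$ denotes the norm of $\chi_{(-\infty,0)}(w-F)$, then $\|w-F\|^2=X^2+|c|^2/\kappa$. The function $w-F+cG$ has zero tail, so the triangle and Cauchy--Schwarz inequalities give
\[
\dist(w,E_0)\le\|w-F+cG\|\le X+|c|\,\|\psi_*\|_r\le C\|w-F\|.
\]
Taking the infimum over $F$ and using Lemma \ref{lem:B}, we get
\[
\dist(w,E_0)\le C\dist(w,E_1)=C\dist(Bw,E_0).
\]
As $Bw$ is again in $L^2_*$, this can be iterated. Since $E_0=B^mE_m$,
\[
\dist(w,E_0)\le C^m\dist(B^mw,E_0)=C^m\dist(w,E_m).
\]
By Lemma \ref{lem:chain}, this is \eqref{eq:main}.

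Finally, put
\begin{equation}\label{eq:theta}
\theta(\psi,r)=\Big(1+\sum_{k=1}^m\binom mk2^k\,\|\psi_*\|_r^{2k}\,(1-r)^{k-1}\Big)^{1/2}.
\end{equation}
The binomial formula gives $C^{2m}\le1+(1-r)\theta(\psi,r)^2$, which implies \eqref{eq:dfmr}. Both $\|\psi_*\|_r$ and $1-r$ are nonincreasing in $r$, hence so is $\theta(\psi,r)$. In particular $1\le\theta(\psi,r)\le\theta(\psi,r_0)$, and the limit follows.
\end{proof}

\begin{remark}
The second assertion is \cite[Theorem 4.1]{DFMR2}, with a different explicit choice of $\theta$. The factor in \eqref{eq:main} is $1+O(1-r)$, so it is smaller than the factor of \cite{DFMR2} when $r$ is close to $1$. We do not claim that it is smaller for every $\psi$ and $r$.
\end{remark}

For $\lambda\in\Pi_{\sigma_0}$, let $w_\lambda(t)=t^{\overline\lambda-2\sigma_0}\chi_{(0,1)}(t)$, and let $d_r(\lambda)$ and $d_r^\sharp(\lambda)$ be its distances to $K_r$ and $K_r^\sharp$. We recover the criterion without admissibility conditions, \cite[Corollary 4.5]{DFMR2}, by the same deduction as there.

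\begin{Cor}\label{cor:BN}
Let $r\in[r_0,1)$. Suppose that $a_1\ne0$, that $\widehat\varphi$ has no zero in $\Pi_r$, and that $\limsup_{x\to+\infty}x^{-1}\log|\widehat\varphi(x+r-\sigma_0)|=0$. Then each of the following conditions is equivalent to the absence of zeros of $L$ in $\Pi_r$:
\begin{enumerate}[(1)]
\item $d_r(\lambda)=0$ for some $\lambda\in\Pi_{\sigma_0}$;
\item $d_r(\lambda)=0$ for every $\lambda\in\Pi_{\sigma_0}$;
\item $L^2_*\subset K_r$.
\end{enumerate}
\end{Cor}

\begin{proof}
The same statement with $d_r^\sharp$ and $K_r^\sharp$ in place of $d_r$ and $K_r$ is \cite[Theorem 2.4]{DFMR1}. By Theorem \ref{thm:main}, or already by Lemma \ref{lem:chain}, an element of $L^2_*$ lies in $K_r$ if and only if it lies in $K_r^\sharp$.
\end{proof}

\section{Zero-free regions}

Put $b(z)=(z-1)/(z+1-2r)$. The authors of \cite{DFMR2} also consider the distance $\delta_r(\lambda)=\dist(u_{r,\lambda},K_r)$, where $u_{r,\lambda}$ is the function with Mellin transform
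\[
\widehat{u_{r,\lambda}}(s)=b(s+r-\sigma_0)^{-m}\,\widehat{w_\lambda}(s)\qquad(\Re(s)=\sigma_0);
\]
see \cite[Lemma 5.4]{DFMR2}. They show that $L$ has no zero in
\[
r-\sigma_0+\left\{\mu\in\CC:\left|\frac{\mu-\lambda}{\mu+\overline\lambda-2\sigma_0}\right|<\sqrt{1-2(\Re(\lambda)-\sigma_0)d^2}\right\},
\]
both for $d=d_r^\sharp(\lambda)$ \cite[Theorem 2.2]{DFMR1} and for $d=\delta_r(\lambda)$ \cite[Theorem 6.4]{DFMR2}. The comparison of these two discs is left open in \cite[Remark 6.7]{DFMR2}. They turn out to be the same.

\begin{Prop}\label{prop:delta}
For $r\in[r_0,1)$ and $\lambda\in\Pi_{\sigma_0}$, we have $\delta_r(\lambda)=d_r^\sharp(\lambda)$.
\end{Prop}

\begin{proof}
In the variable $t$, the operator $\tau_h$ sends $f(t)$ to $e^{(1+\sigma_0-r)h}f(e^ht)$. On the line $\Re(s)=\sigma_0$ it therefore multiplies the Mellin--Plancherel transform by $e^{(1-z)h}$, where $z=s+r-\sigma_0$. By \eqref{eq:U}, the multiplier of $B$ is $1-\kappa/(\kappa+z-1)=b(z)$. Hence the isometry $B^m$ sends $u_{r,\lambda}$ to $w_\lambda$. By Lemmas \ref{lem:chain} and \ref{lem:B}, it maps $K_r$ onto $K_r^\sharp$.
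\end{proof}

\begin{remark}
Under the hypotheses of Corollary \ref{cor:BN}, it follows that $u_{r,\lambda}\in K_r$ whenever $L$ has no zero in $\Pi_r$. This gives, under those hypotheses, the converse asked about in \cite[Remark 6.5]{DFMR2}.
\end{remark}

\section{Explicit applications}

In both examples we take $\sigma_0=0$ and $\varphi=\chi_{(0,1)}$. Then $m=1$, $p_0=1$ and $\psi_*=\psi$. The function $\psi$ is bounded, so every $r\in(0,1)$ is allowed.

\subsection{The constant for $\zeta$}
Here $\psi(u)=\{u\}$ almost everywhere, so $\|\psi\|_r^2\le1/(2r)$, and \eqref{eq:main} yields
\[
\dist(w,K_r^\sharp)\le r^{-1/2}\dist(w,K_r)\qquad(0<r<1,\ w\in L^2_*).
\]
At $r=1/2$, the classical value $\int_0^{+\infty}\{u\}^2u^{-2}\,du=\log2\pi-\gamma$, where $\gamma$ is Euler's constant, shows that the factor in \eqref{eq:main} equals $\sqrt{\log2\pi-\gamma}=1.12\ldots$. The choice of $\theta$ made in \cite{DFMR2} gives about $4.58$.

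\subsection{The order $1-r$ is optimal in general}
Take $L=\zeta-1$. Then $\psi(u)=u$ on $(0,2)$, so $\Psi=1$ on $(-\log2,+\infty)$, and every admissible sum vanishes on that interval. Let $w\in\HH$ be the indicator function of $(-\log2,0)$. It is orthogonal to $K_r^\sharp$, and $\langle w,\Psi\rangle=\|w\|^2$. Projecting $w$ onto $\CC\Psi\subset K_r$, we find
\[
\dist(w,K_r)^2\le\Big(1-\frac{\|w\|^2}{\|\Psi\|^2}\Big)\dist(w,K_r^\sharp)^2.
\]
As $r\to1$, we have $\|w\|^2\to\log2$ and $\|\Psi\|^2=1/\kappa+O(1)$. For this series, any factor that can replace the one in \eqref{eq:main} is thus at least $1+(\log2+o(1))(1-r)$.

\end{document}
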